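# Prescribing the p-ranks of Ext(G, ℤ): from V = L to CH, and past the first weakly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mekler, Rosłanowski and Shelah showed in $L$ that the $p$-ranks of $\operatorname{Ext}(G,\mathbb Z)$ can be prescribed for strongly $\lambda$-free groups of size $\lambda$, when $\lambda$ is regular, uncountable and below the first weakly compact cardinal. We show that CH alone suffices to prescribe arbitrary $p$-ranks below the first measurable cardinal. Given a suitable ladder system on $\lambda$, the groups can be made strongly $\lambda$-free. In $L$ this proves their theorem at every uncountable regular cardinal that is not weakly compact. It also classifies the groups $\operatorname{Ext}(G,\mathbb Z)$ for torsion-free $G$ in $L$, with no restriction on large cardinals.

## 1. Introduction

All groups are abelian. Write $G^*=\operatorname{Hom}(G,\mathbb Z)$ and $\operatorname{Ext}(G)=\operatorname{Ext}(G,\mathbb Z)$. For torsion-free $G$,
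$$\operatorname{Ext}(G)\cong \mathbb Q^{(\nu_0(G))}\oplus\bigoplus_{p\text{ prime}}\mathbb Z(p^\infty)^{(\nu_p(G))}.$$
A group is *$\lambda$-free* if its subgroups of size $<\lambda$ are free. A $\lambda$-free group $G$ is *strongly $\lambda$-free* if each subset of size $<\lambda$ lies in a subgroup $U$ of size $<\lambda$ with $G/U$ $\lambda$-free. Consider the statement

> $\mathrm R(\lambda)$: for all cardinals $\nu_p\le\lambda^+$ ($p$ prime) there is a strongly $\lambda$-free group $G$ of size $\lambda$ with $\nu_0(G)=\lambda^+$ and $\nu_p(G)=\nu_p$ for all $p$.

### Previous results

* Under CH, the $p$-ranks of a torsion-free group of size $\aleph_1$ can be prescribed (Sageev–Shelah [SS2]; see also Eklof–Huber [EH]).
* Under $V=L$, $\mathrm R(\lambda)$ holds for uncountable regular $\lambda$ below the first weakly compact cardinal (Mekler–Rosłanowski–Shelah [MRS, Main Theorem 3.9]). A closing remark there asserts, without proof, that the construction can be changed to cover all regular cardinals that are not weakly compact.
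* Shelah and Strüngmann [ShSt] treated singular cardinals below the first weakly compact. They obtained a classification of $\operatorname{Ext}(G)$ under the hypothesis "$V=L$ and there is no weakly compact cardinal".

We will use the following known restrictions, for torsion-free $G$ of infinite size $\lambda$.

**(K1)** Assume $V=L$. If $G$ is not of the form $G_1\oplus G_2$ with $|G_1|<\lambda$ and $G_2$ free, then $\nu_0(G)=2^\lambda$ [HHS].

**(K2)** We have $\nu_p(G)\ne\lambda$ in each of these cases: $\lambda=\aleph_0$ (C. U. Jensen; see [EM, Ch. XII]); $\lambda$ is a singular strong limit of cofinality $\omega$ [GS]; $\lambda$ is weakly compact [SS1].

### New results

Call $\mu$ *non-measurable* if there is no measurable cardinal $\le\mu$. Equivalently, every countably complete ultrafilter on $\mu$ is principal.

**Theorem A (CH).** Let $\mu$ be infinite and non-measurable, and let $\nu_p\le2^\mu$ for each prime $p$. There is an $\aleph_1$-free group $G$ of size $2^\mu$ with $\nu_0(G)=2^{2^\mu}$ and $\nu_p(G)=\nu_p$ for all $p$.

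Thus, under CH and in the absence of measurable cardinals, every sequence of cardinals is a sequence of $p$-ranks. No prediction principle and no further cardinal arithmetic is needed.

**Theorem B ($V=L$).** For uncountable $\lambda$, $\mathrm R(\lambda)$ holds if and only if $\lambda$ is regular and not weakly compact.

**Theorem C ($V=L$).** Cardinals $\nu_0$ and $\nu_p$ ($p$ prime), not all zero, are the invariants of $\operatorname{Ext}(G)$ for some torsion-free $G$ if and only if there is an infinite cardinal $\lambda$ such that:

1. $\nu_0=\lambda^+$, and $\nu_p\le\lambda^+$ for all $p$;
2. if $\operatorname{cf}\lambda=\omega$ or $\lambda$ is weakly compact, then $\nu_p\neq\lambda$ for all $p$.

The group $G$ can be taken of size $\lambda$, and $\aleph_1$-free if $\lambda>\aleph_0$.

**Theorem D.**

1. Assume GCH. Let $\mu$ be non-measurable with $\operatorname{cf}\mu>\omega_1$. If $\{\delta<\mu^+:\operatorname{cf}\delta=\omega_1\}$ has a non-reflecting stationary subset, then $\mathrm R(\mu^+)$ holds.
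2. Assume CH and that $0^\#$ does not exist. For every cardinal $\kappa$, every sequence of cardinals $(\nu_p)$ is the sequence of $p$-ranks of $\operatorname{Ext}(G)$ for some $\kappa$-free $G$.

Theorem B proves the assertion left unproved in [MRS]. Theorem C removes the large cardinal restriction from [ShSt]. Theorems A and D dispense with constructibility.

Neither hypothesis of Theorem A can simply be dropped. Relative to a supercompact cardinal, it is consistent that every $\aleph_1$-free group with all $\nu_p=0$ is free [MS]. In §9 we show that under GCH the conclusion of Theorem A fails when $\mu$ is measurable.

**Method.** We first show that countable constraints on a functional can be imposed without creating unwanted torsion in Ext (§§3–5). We then use boundedness constraints to obtain the required ranks (§6). The auxiliary variables in these constraints contribute no torsion, because every function into $\mathbb Z/p\mathbb Z$ has a bounded integer lift.

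## 2. The general theorem

Let $\mathbb F_p=\mathbb Z/p\mathbb Z$ and let $J_p$ be the group of $p$-adic integers. We use two standard facts. First,
$$\operatorname{Ext}(G)[p]\cong\operatorname{Hom}(G,\mathbb F_p)/\{h\bmod p:h\in G^*\}.$$
Second, a homomorphism into $\mathbb F_p$ extends from a pure subgroup to the whole group.

Call $G$ *coseparable* if it is $\aleph_1$-free and, for every $p$, every homomorphism $G\to\mathbb F_p$ lifts to $\mathbb Z$. Then $\operatorname{Ext}(G)$ is a $\mathbb Q$-vector space. Direct sums of coseparable groups are coseparable.

The principle $\mathrm{Lad}(\lambda)$ says that $\lambda\ge\aleph_2$ is regular, and that there are a stationary set $S\subseteq\{\delta<\lambda:\operatorname{cf}\delta=\omega_1\}$ and strictly increasing cofinal maps $\eta_\delta:\omega_1\to\delta$ ($\delta\in S$) such that:

* **(L1)** every limit ordinal $\beta<\lambda$ has a club subset disjoint from $S$;
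* **(L2)** if $\eta_\delta(t)=\eta_\gamma(s)$, then $s=t$ and $\eta_\delta{\restriction}t=\eta_\gamma{\restriction}t$;
* **(L3)** $\diamondsuit(S)$ holds.

Condition (L2) is the usual notion of a tree-like ladder system; see [EM].

For uncountable $\lambda$, call a cardinal $\nu$ *$\lambda$-admissible* if one of the following holds:

* **(a)** $\nu=2^\lambda$;
* **(b)** $\nu\le2^\mu\le\lambda$ for some infinite non-measurable $\mu$;
* **(c)** $V=L$, and $\nu=\lambda$ is a limit cardinal of uncountable cofinality that is not weakly compact.

**Theorem 2.1 (CH).** Let $\lambda$ be uncountable and let each $\nu_p$ be $\lambda$-admissible. There is an $\aleph_1$-free group $G$ of size $\lambda$ with $\nu_0(G)=2^\lambda$ and $\nu_p(G)=\nu_p$ for all $p$. If $\mathrm{Lad}(\lambda)$ holds, $G$ can be taken strongly $\lambda$-free.

The proof occupies §§3–6. We first record an elementary fact.

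**Lemma 2.2.** Let $\lambda$ be regular and uncountable. Direct sums of strongly $\lambda$-free groups are strongly $\lambda$-free. If $0\to F\to G\to M\to0$ is exact, $F$ is free and $M$ is strongly $\lambda$-free, then $G$ is strongly $\lambda$-free.

*Proof.* Direct sums and extensions of $\lambda$-free groups are $\lambda$-free. The first assertion follows by regularity, since a set of size $<\lambda$ involves fewer than $\lambda$ summands.

For the second, let $Z\subseteq G$ have size $<\lambda$. Choose $U\le M$ of size $<\lambda$ containing the image of $Z$, with $M/U$ $\lambda$-free. Since $U$ is free, its preimage is $F\oplus U'$ with $U'\cong U$. Choose a summand $F'$ of $F$ of size $<\lambda$ with $Z\subseteq F'\oplus U'$. Then $G/(F'\oplus U')$ has the free subgroup $F/F'$ with quotient $M/U$, so it is $\lambda$-free. ∎

## 3. Realizing one constraint

Let $A=\mathbb Z^{(\omega)}$, so that $A^*=\mathbb Z^\omega$. The next lemma is a relative version of Chase's construction of a coseparable group [Ch]; compare [SS2], [EH] and [MS, Theorem 12].

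**Lemma 3.1 (CH).** For every pure subgroup $P\le A^*$ there is an exact sequence
$$0\to A\to K\to Q\to0,$$
with $Q$ coseparable of size $\le\aleph_1$, such that $x\in A^*$ extends to $K$ if and only if $x\in P$.

*Proof.* If $P=A^*$, take $K=A$. So assume $P\ne A^*$.

Call an integer sequence $(b_n)$ *solvable* if there are integers $t_n$ with $(n+1)t_{n+1}=t_n+b_n$ for all $n$. The solvable sequences form a group. It contains the eventually zero sequences, by downward recursion.

*Claim.* If all $b_n\ne0$, there are $c_n\in\{0,1\}$ such that $(c_nb_n)$ is not solvable.

A solution would satisfy $n!\,t_n=t_0+\sum_{j<n}j!\,c_jb_j$ for all $n$. We exclude the countably many possible values $k$ of $t_0$ one at a time. Given $c_j$ for $j<n$, choose $c_n$ so that $m=k+\sum_{j\le n}j!\,c_jb_j\ne0$. Choose $N>n$ with $N!>|m|$, and put $c_j=0$ for $n<j<N$. Then $t_0=k$ is impossible. This proves the claim.

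Let $F=\bigoplus_{i<\omega}F_i$, with each $F_i$ free of rank $\aleph_0$. Fix almost disjoint infinite sets $a_\alpha\subseteq\omega$ for $\alpha<\omega_1$, and write $a_\alpha(n)$ for the $n$th element of $a_\alpha$. Using CH, make the following lists, indexed by $\alpha<\omega_1$:

* $x_\alpha$ lists $P$;
* $g_\alpha$ lists $A^*\setminus P$, with each element appearing unboundedly often;
* $u_\alpha$ lists $F^*$;
* $f_\alpha:F\to\mathbb F_{p_\alpha}$ lists all homomorphisms from $F$ to the groups $\mathbb F_p$.

We will choose $v_{\alpha,n}\in A$ and elements $w_{\alpha,n}$, each belonging to some basis of $F_{a_\alpha(n)}$. For $\beta\le\omega_1$, let $K_\beta$ be obtained from $A\oplus F$ by adjoining generators $y_{\alpha,n}$ ($\alpha<\beta$, $n<\omega$) with relations
$$(n+1)y_{\alpha,n+1}=y_{\alpha,n}+w_{\alpha,n}+v_{\alpha,n}.\tag{1}$$
The $y$-parts of these relations are linearly independent. So the $K_\beta$ form a continuous chain of groups with $K_{\beta+1}/K_\beta\cong\mathbb Q$. A functional $h\in K_\beta^*$ extends to $K_{\omega_1}$ exactly when $(h(w_{\alpha,n}+v_{\alpha,n}))_n$ is solvable for every $\alpha\ge\beta$.

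For countable $\beta$, the group $K_\beta/A$ is free. To see this, choose $n_\alpha$ ($\alpha<\beta$) so that the sets $\{a_\alpha(n):n\ge n_\alpha\}$ are pairwise disjoint. The elements $w_{\alpha,n}$ with $n\ge n_\alpha$ are then part of one basis of $F$. Use the relations with $n<n_\alpha$ to eliminate the generators $y_{\alpha,n}$ with $n<n_\alpha$. Use each remaining relation to eliminate its basis element $w_{\alpha,n}$. No relations are left.

*Stage $\alpha$.* Since $K_\alpha/A$ is free, $x_\alpha$ has an extension $\hat x_\alpha\in K_\alpha^*$. Since $F$ is pure in this free group, there is also $h_\alpha\in K_\alpha^*$ that vanishes on $A$ and lifts $f_\alpha$ on $F$. Enumerate
$$\{x_\beta:\beta\le\alpha\}=\{x^n:n<\omega\},\qquad \{u_\beta,\ \hat x_\beta{\restriction}F,\ h_\beta{\restriction}F:\beta\le\alpha\}=\{u^n:n<\omega\}.$$
The common kernel of $u^0,\dots,u^n$ in $F_{a_\alpha(n)}$ is nonzero and pure. So it contains a member of a basis of $F_{a_\alpha(n)}$, which we take as $w_{\alpha,n}$.

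Since $P$ is pure, $g_\alpha$ is not a rational combination of $x^0,\dots,x^n$. So some $v_{\alpha,n}\in A$ is annihilated by $x^0,\dots,x^n$ but not by $g_\alpha$. By the claim, after replacing some of the $v_{\alpha,n}$ by $0$ we may assume that $(g_\alpha(v_{\alpha,n}))_n$ is not solvable.

*Verification.* Put $K=K_{\omega_1}$ and $Q=K/A$. Then $Q$ is $\aleph_1$-free. For $\alpha\ge\beta$, both $\hat x_\beta$ and $h_\beta$ vanish on $w_{\alpha,n}+v_{\alpha,n}$ for almost all $n$. Hence both extend to $K$. In particular every member of $P$ extends.

Given $f:Q\to\mathbb F_p$, choose $\beta$ with $f{\restriction}F=f_\beta$. The extension of $h_\beta$ lifts $f$ on $F$. It therefore lifts $f$ on $Q$, because $Q/F$ is divisible. So $Q$ is coseparable.

Finally, suppose that $h\in K^*$ and $h{\restriction}A\notin P$. Choose $\beta\le\alpha$ with $h{\restriction}F=u_\beta$ and $h{\restriction}A=g_\alpha$. The solvable sequence $(h(w_{\alpha,n}+v_{\alpha,n}))_n$ eventually agrees with the unsolvable sequence $(g_\alpha(v_{\alpha,n}))_n$. This is a contradiction. ∎

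## 4. Raising the degree of freeness

**Lemma 4.1.** Assume $\mathrm{Lad}(\lambda)$, and let $Q$ be coseparable of size $\le\aleph_1$. There are a coseparable, strongly $\lambda$-free group $M$ of size $\le\lambda$ and a homomorphism $\pi:M\to Q$ such that $\pi^*:\operatorname{Ext}(Q)\to\operatorname{Ext}(M)$ is injective.

*Proof.* Write $Q$ as the union of a continuous chain $(Q_t)_{t<\omega_1}$ of countable pure subgroups, with $Q_0=0$. Each $Q_t$ is free. Let $B_t$ be the free group on the set $Q_{t+1}$, and put $B=\bigoplus_tB_t$. Let $R$ be the kernel of the natural map $B\to Q$. Subscripts such as $<t$ denote partial direct sums.

The group $(R\cap B_{\le t})/(R\cap B_{<t})$ embeds in $B_t$, so it is free. Hence we can write $R=\bigoplus_tR_t$ with $R_{<t}=R\cap B_{<t}$ for all $t$. Then $B_{<t}/R_{<t}\cong Q_t$, and consequently
$$B/R_{<t}\cong Q_t\oplus B_{\ge t}\quad\text{is free},\tag{2}$$
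$$B_{\le t}/(B_{<t}\oplus R_t)\cong Q_{t+1}/Q_t\quad\text{is torsion-free}.\tag{3}$$

Fix $S$ and $(\eta_\delta)$ witnessing $\mathrm{Lad}(\lambda)$. If $\xi=\eta_\delta(t)$, let $N_\xi$ be a copy of $R_t$; by (L2), $t$ depends only on $\xi$. For other $\xi<\lambda$ let $N_\xi=0$. Put $N=\bigoplus_\xi N_\xi$. Let $i_\delta:R\to N_{<\delta}$ map each $R_t$ identically onto $N_{\eta_\delta(t)}$. Take a copy $B^\delta$ of $B$ for each $\delta\in S$, and define
$$M=\Big(N\oplus\bigoplus_{\delta\in S}B^\delta\Big)\Big/\big\langle r^\delta-i_\delta(r):r\in R,\ \delta\in S\big\rangle .$$
This pushout gives an exact sequence
$$0\to N\to M\to\bigoplus_{\delta\in S}Q\to0.\tag{4}$$

*Step 1: $M$ is strongly $\lambda$-free.* Let $M_\alpha$ be the analogous pushout formed from $N_{<\alpha}$ and the $B^\delta$ with $\delta\le\alpha$. Comparing its exact sequence with (4) shows that it embeds in $M$. We have $M_0=0$, $|M_\alpha|<\lambda$ and $M=\bigcup_\alpha M_\alpha$. Also $M_{\xi+1}=M_\xi\oplus N_\xi$, and the chain is continuous at limit ordinals outside $S$.

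It suffices to prove, by induction on $\beta<\lambda$, that $M_\beta/M_\alpha$ is free for all $\alpha<\beta$. The successor step is clear. If $\beta\notin S$ is a limit, (L1) provides a continuous subchain from $M_\alpha$ to $M_\beta$. Its successive quotients are free by induction, so $M_\beta/M_\alpha$ is free.

Let $\beta\in S$, and let $t_0$ be least with $\eta_\beta(t_0)\ge\alpha$. Let $C$ be the closure in $\beta$ of
$$\{\alpha\}\cup\{\eta_\beta(t),\ \eta_\beta(t)+1:t\ge t_0\}.$$
The limit points of $C$ below $\beta$ have countable cofinality, so they lie outside $S$. Thus $(M_\gamma)_{\gamma\in C}$ is a continuous chain with free successive quotients. Call its union $M'$. At each step from $\xi=\eta_\beta(t)$ to $\xi+1$, choose $N_\xi$ as the complement. This gives
$$M'/M_\alpha=F'\oplus\bigoplus_{t\ge t_0}N_{\eta_\beta(t)}$$
with $F'$ free. Now $M_\beta$ is the pushout of $M'$ and $B$ over $R$. Modulo $M_\alpha$, the map $i_\beta$ kills $R_{<t_0}$ and sends $R_{\ge t_0}$ isomorphically onto the second summand. Hence $M_\beta/M_\alpha\cong F'\oplus B/R_{<t_0}$, which is free by (2).

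*Step 2: $M$ is coseparable.* Let $f:M\to\mathbb F_p$ be a homomorphism. By recursion on $t$ we attach to each $\xi=\eta_\delta(t)$ a functional $h_\xi\in(B_{\le t})^*$ such that:

* $h_\xi$ extends $h_{\eta_\delta(s)}$ for all $s<t$;
* $h_\xi{\restriction}R_t$ lifts $f{\restriction}N_\xi$.

By (L2), the functionals to be extended depend only on $\xi$. Their union is a functional $h'$ on $B_{<t}$. By (3), the map $(h'\bmod p)\oplus(f{\restriction}N_\xi)$ on $B_{<t}\oplus R_t$ extends to a homomorphism $B_{\le t}\to\mathbb F_p$. Lift it by using $h'$ on $B_{<t}$ and any lift on the free group $B_t$. This defines $h_\xi$.

Define $h$ on $N_\xi$ by $h_\xi{\restriction}R_t$, and on $B^\delta$ by $\bigcup_th_{\eta_\delta(t)}$. This respects the relations of $M$, so $h\in M^*$. The map $f-(h\bmod p)$ vanishes on $N$. It therefore factors through the coseparable group $\bigoplus_SQ$, and so it lifts. Hence $f$ lifts.

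*Step 3: the map $\pi$.* Let $\partial:R^*\to\operatorname{Ext}(Q)$ be the connecting map. From (4) we obtain an exact sequence
$$N^*\longrightarrow\prod_{\delta\in S}\operatorname{Ext}(Q)\longrightarrow\operatorname{Ext}(M),$$
whose first map is $u\mapsto(\partial(u\circ i_\delta))_\delta$.

Each $N_\xi$ is countable. So $\diamondsuit(S)$ gives $u_\delta\in(N_{<\delta})^*$ such that every $u\in N^*$ extends $u_\delta$ for some $\delta\in S$. Put $\varepsilon_\delta=1$ if $\partial(u_\delta\circ i_\delta)=0$, and $\varepsilon_\delta=0$ otherwise. Let $\pi$ be the projection in (4), followed by $(q_\delta)_\delta\mapsto\sum_\delta\varepsilon_\delta q_\delta$.

Suppose $\pi^*e=0$. Then some $u\in N^*$ satisfies $\partial(u\circ i_\delta)=\varepsilon_\delta e$ for all $\delta$. Choose $\delta$ with $u_\delta\subseteq u$, so that $\partial(u_\delta\circ i_\delta)=\varepsilon_\delta e$. The value $\varepsilon_\delta=0$ contradicts the definition of $\varepsilon_\delta$. So $\varepsilon_\delta=1$, and $e=\partial(u_\delta\circ i_\delta)=0$. ∎

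## 5. Systems of constraints

A *$\lambda$-system* consists of a free group $F$ of rank $\le\lambda$ and at most $\lambda$ *constraints* $(\varphi_c,P_c)$. Here $\varphi_c:A\to F$ is a homomorphism and $P_c\le A^*$ is pure. Its *solution group* is
$$H=\{h\in F^*:h\circ\varphi_c\in P_c\text{ for all }c\},$$
and its *quotient* is $D=F^*/H$.

For example, "$h$ is bounded on a given sequence of elements of $F$" is a constraint, since the bounded sequences form a pure subgroup of $\mathbb Z^\omega$. For infinite $\lambda$, the direct sum of countably many $\lambda$-systems is a $\lambda$-system, and its quotient is the product of their quotients.

**Proposition 5.1 (CH).** Let $\lambda$ be uncountable and let $D$ be the quotient of a $\lambda$-system. There is an $\aleph_1$-free group $G$ of size $\lambda$ with $\nu_0(G)=2^\lambda$ and $\operatorname{Ext}(G)[p]\cong D/pD$ for all $p$. Under $\mathrm{Lad}(\lambda)$, $G$ can be taken strongly $\lambda$-free.

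*Proof.* Lemma 3.1 gives coseparable groups $Q_c$ and classes $e_c\in\operatorname{Ext}(Q_c,A)$ such that, for $x\in A^*$,
$$x_*e_c=0\iff x\in P_c.\tag{5}$$
Under $\mathrm{Lad}(\lambda)$, replace $(Q_c,e_c)$ by $(M,\pi^*e_c)$, with $M$ and $\pi$ given by Lemma 4.1. Since $x_*\pi^*=\pi^*x_*$, this preserves (5), and each $Q_c$ is now strongly $\lambda$-free.

Put $Q=\bigoplus_cQ_c$. The element $((\varphi_c)_*e_c)_c$ of $\prod_c\operatorname{Ext}(Q_c,F)=\operatorname{Ext}(Q,F)$ defines an extension
$$0\to F\to G_1\to Q\to0 .$$
Its connecting map $F^*\to\operatorname{Ext}(Q)$ sends $h$ to $((h\circ\varphi_c)_*e_c)_c$. By (5) its kernel is $H$. As $\operatorname{Ext}(F)=0$, we get an exact sequence
$$0\to D\to\operatorname{Ext}(Q)\to\operatorname{Ext}(G_1)\to0.$$
Multiplication by $p$ is bijective on the middle term. The snake lemma gives $\operatorname{Ext}(G_1)[p]\cong D/pD$.

Let $Q'$ be obtained in the same way as the $Q_c$, from the pure subgroup $P=0$. By (5), $\operatorname{Ext}(Q')$ is a nonzero $\mathbb Q$-vector space. Put $G=G_1\oplus Q'^{(\lambda)}$. Then $|G|=\lambda$ and $\operatorname{Ext}(G)=\operatorname{Ext}(G_1)\times\operatorname{Ext}(Q')^\lambda$. So the torsion is unchanged and $\nu_0(G)\ge2^\lambda$. Equality holds because $|\operatorname{Ext}(G)|\le2^\lambda$.

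The group $G$ is $\aleph_1$-free. Under $\mathrm{Lad}(\lambda)$ it is strongly $\lambda$-free by Lemma 2.2. ∎

## 6. Systems with prescribed quotient

Fix a prime $p$ and an uncountable cardinal $\lambda$. Give $\mathbb F_p^I$ the topology whose basic open sets fix *countably* many coordinates. Thus $Z$ is closed if and only if it contains every $z$ that agrees, on each countable set, with some member of $Z$. Any condition involving only countably many coordinates defines a closed set.

For $|X|\le\lambda$, call a subset of $\mathbb F_p^X$ *$\lambda$-tame* if it is the projection of a closed subset of $\mathbb F_p^I$, for some $I\supseteq X$ with $|I|\le\lambda$.

### 6.1. From tame sets to systems

The first lemma is a form of the classical Mackey–Ulam and Łoś arguments on functionals of products.

**Lemma 6.1.** Let $Z\subseteq\mathbb F_p^I$ be closed. Let $\Sigma$ be the $\sigma$-algebra on $Z$ generated by the coordinate functions, and let $Y$ be the group of $\Sigma$-measurable functions $Z\to\mathbb Z$. Suppose that $\phi:Y\to\mathbb R$ is additive and is bounded on every pointwise bounded sequence. Then $\phi$ is a finite real combination of evaluations at points of $Z$.

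*Proof.* Call $E\in\Sigma$ *null* if $\phi(y)=0$ for all $y$ supported in $E$. The null sets form an ideal.

It is a $\sigma$-ideal. Indeed, let $E$ be the union of an increasing sequence of null sets $E_n$, and let $y$ be supported in $E$. The functions $y_n=n\,y\,1_{E\setminus E_n}$ are pointwise eventually zero, and $\phi(y_n)=n\phi(y)$. So $\phi(y)=0$.

There is no infinite sequence of disjoint non-null sets $E_n$. Otherwise choose $y_n$ supported in $E_n$ with $|\phi(y_n)|\ge n$; this sequence is pointwise bounded.

So $\Sigma$ modulo the null sets is a finite Boolean algebra. Let $E_1,\dots,E_k$ be disjoint representatives of its atoms. Each
$$\mathcal U_j=\{E\in\Sigma:E_j\setminus E\text{ is null}\}$$
is a countably complete ultrafilter of $\Sigma$. Let $z_j(i)$ be the value that the $i$th coordinate takes on a set in $\mathcal U_j$. By countable completeness, $z_j$ agrees on each countable set with a member of $Z$. So $z_j\in Z$.

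The equivalence $E\in\mathcal U_j\iff z_j\in E$ holds for the generators of $\Sigma$, hence for all $E\in\Sigma$. So each $y\in Y$ equals $y(z_j)$ on $E_j$ outside a null set. It follows that $\phi(y)=\sum_j\phi(1_{E_j})\,y(z_j)$. ∎

**Proposition 6.2.** Suppose that $\lambda^{\aleph_0}=\lambda$ and that $\mathcal B\subseteq\mathbb F_p^X$ is $\lambda$-tame and linearly independent. There is a $\lambda$-system whose quotient $D$ satisfies
$$D/pD\cong\mathbb F_p^X/\operatorname{span}\mathcal B,\qquad D=qD\ \text{ for all primes }q\ne p.$$

*Proof.* Let $\mathcal B$ be the projection of the closed set $Z\subseteq\mathbb F_p^I$, where $|I|\le\lambda$. Let $Y$ be as in Lemma 6.1; then $|Y|\le\lambda^{\aleph_0}=\lambda$. For $i\in X$, let $a_i\in Y$ be the $i$th coordinate function, with values taken in $\{0,\dots,p-1\}$.

Let $\sigma:\mathbb Z^\omega\to J_p$ be the limit along a fixed nonprincipal ultrafilter on $\omega$, computed in the compact group $J_p$. This is a homomorphism, and it is onto because $\mathbb Z$ is dense in $J_p$.

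Let $F$ be free on the set $(X\times\omega)\sqcup Y$. An element of $F^*$ is a pair $(x,u)$, where $x=(x_i)\in(\mathbb Z^\omega)^X$ and $u:Y\to\mathbb Z$ is an arbitrary function. Write $\sigma(x)=(\sigma(x_i))_i\in J_p^X$. Impose the following constraints.

* **(C1)** For each sequence of pairs $y_n,y_n'\in Y$: the sequence $u(y_n+y_n')-u(y_n)-u(y_n')$ is bounded.
* **(C2)** For each pointwise bounded sequence $y_n\in Y$: the sequence $u(y_n)$ is bounded.
* **(C3)** For each $i\in X$: $\sigma(x_i)$ is rational, and the sequence $u(na_i)-n\sigma(x_i)$ ($n<\omega$) is bounded in $\mathbb R$.

Condition (C3) is a constraint because
$$\{(s,r):\sigma(s)\in\mathbb Q,\ \sup_n|r_n-n\sigma(s)|<\infty\}$$
is a pure subgroup of $\mathbb Z^\omega\times\mathbb Z^\omega$. There are at most $\lambda$ constraints in all. The solution group $H$ contains:

1. every $(0,u)$ with $u$ bounded;
2. every $(x,0)$ with $\sigma(x)=0$;
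3. for each $z\in Z$, the pair $(x^z,u^z)$, where $x^z_i$ is constantly $a_i(z)$ and $u^z(y)=y(z)$.

For any prime $q$, including $q=p$,
$$\sigma(x)\in qJ_p^X\ \Longrightarrow\ (x,u)\in H+qF^*.\tag{6}$$
Indeed, since $\sigma$ is onto, we can write $x=qx'+x''$ with $\sigma(x'')=0$. We can also write $u=qu'+u''$ with $0\le u''<q$. Now apply items 1 and 2. For $q\ne p$ we have $qJ_p=J_p$, so (6) gives $D=qD$.

Define a surjection $\rho:F^*\to\mathbb F_p^X/\operatorname{span}\mathcal B$ by reducing $\sigma(x)$ modulo $p$. Item 3 and (6) give $\ker\rho\subseteq H+pF^*$. It remains to prove that $H\subseteq\ker\rho$.

Let $(x,u)\in H$. A function that is bounded on every sequence is bounded. So (C1) gives a constant $c$ with
$$|u(y+y')-u(y)-u(y')|\le c\qquad\text{for all }y,y'\in Y.$$
In particular $|2^{-n-1}u(2^{n+1}y)-2^{-n}u(2^ny)|\le2^{-n-1}c$. Hence, as in Hyers' theorem, the real limit $\phi(y)=\lim_n2^{-n}u(2^ny)$ exists, is additive, and satisfies $|\phi-u|\le c$.

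By (C2), Lemma 6.1 applies to $\phi$. By (C3), $\phi(a_i)$ is the rational number $\sigma(x_i)$. Collecting points of $Z$ with the same projection, we obtain
$$\sigma(x)=\sum_{b\in\mathcal B_0}r_b\tilde b\qquad\text{in }\mathbb R^X.\tag{7}$$
Here $\mathcal B_0\subseteq\mathcal B$ is finite, $r_b\in\mathbb R$, and $\tilde b\in\{0,\dots,p-1\}^X$ is the lift of $b$.

The entries of $\sigma(x)$ lie in $\mathbb Q\cap J_p=\mathbb Z_{(p)}$. Since $\mathcal B_0$ is linearly independent, the matrix with columns $\tilde b$ has a maximal minor prime to $p$. Cramer's rule gives $r_b\in\mathbb Z_{(p)}$. Reducing (7) modulo $p$ shows that $\rho(x,u)=0$. ∎

### 6.2. A supply of tame sets

The use of ultrafilters below follows the classical incompactness arguments of Łoś, Mycielski and Mrówka.

**Lemma 6.3.** The $\lambda$-tame sets are closed under projections, under adding at most $\lambda$ dummy coordinates, and under intersections of at most $\lambda$ sets. If $\mu$ is infinite and non-measurable and $2^\mu\le\lambda$, then:

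1. they are closed under unions of $\mu$ sets;
2. every subset of $\mathbb F_p^\mu$ is $\lambda$-tame.

*Proof.* Projections and dummy coordinates are immediate. For intersections, use disjoint sets of auxiliary coordinates.

For (1), let $\mathcal A_i=\{x:\exists w_i\ (x,w_i)\in Z_i\}$ for $i<\mu$. Here $Z_i$ is closed and the $w_i$ use disjoint coordinates. Add a coordinate $s_E$ for each $E\subseteq\mu$, and require that:

* $\{E:s_E=1\}$ is a countably complete ultrafilter on $\mu$;
* for each $i<\mu$, either $s_{\{i\}}\ne1$ or $(x,w_i)\in Z_i$.

These conditions define a closed set. The ultrafilters allowed by the first condition are exactly the principal ones, so the projection is $\bigcup_i\mathcal A_i$.

For (2), write $\mathcal A=\bigcap_{b\notin\mathcal A}\bigcup_{i<\mu}\{x:x(i)\ne b(i)\}$. ∎

**Lemma 6.4 ($V=L$).** Let $\lambda$ be an uncountable limit cardinal that is not weakly compact. There is a $\lambda$-tame linearly independent set $\mathcal B\subseteq\mathbb F_p^\lambda$ whose span has codimension $\lambda$.

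*Proof.* In $L$, GCH holds and there are no measurable cardinals. By Lemma 6.3, tame sets are closed under unions of fewer than $\lambda$ sets. We first show that they are closed under unions of $\lambda$ sets. For singular $\lambda$, take the union in two steps.

For regular $\lambda$, fix a $\lambda$-Aronszajn tree $T$, with levels $T_\alpha$. Given tame sets $\mathcal A_\beta$ ($\beta<\lambda$), add coordinates $s_t$ ($t\in T$), and require that:

* $\{t:s_t=1\}$ is a chain;
* for each $\alpha<\lambda$, either $s_t=1$ for some $t\in T_\alpha$, or $x\in\mathcal A_\beta$ for some $\beta\le\alpha$.

Only unions of fewer than $\lambda$ sets occur, so these conditions define a tame set. Every chain misses some level, so the conditions imply $x\in\bigcup_\beta\mathcal A_\beta$. Conversely, if $x\in\mathcal A_\beta$, use the chain of predecessors of a node in $T_\beta$. So the union is tame.

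Let $V_0\le\mathbb F_p^\lambda$ be the space of finitely supported vectors, which has dimension $\lambda$. As in [MRS], choose a complement greedily along the canonical well-ordering:
$$\mathcal B=\big\{b\in\mathbb F_p^\lambda:b\notin V_0+\operatorname{span}\{c\in\mathbb F_p^\lambda:c<_Lb\}\big\}.$$
Then $\mathcal B$ is a basis of a complement of $V_0$. It remains to show that $\mathcal B$ is tame.

Let $\psi(b,\lambda)$ be the displayed definition, and let $\mathrm{ZF}^-$ denote ZF without Power Set. The formula $\psi$ is absolute for every $L_\gamma\models\mathrm{ZF}^-$ containing $b$ and $\lambda$, since $L_\gamma$ is an initial segment of $<_L$. Let $\Omega$ be the ordinal $\lambda+\lambda$, and fix $*\in\Omega$ above $\lambda$. Then $b\in\mathcal B$ if and only if there is a relation $E$ on $\Omega$ such that:

1. $E$ is well-founded;
2. the $E$-predecessors of each $\alpha\le\lambda$ are exactly the ordinals below $\alpha$;
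3. $(\Omega,E)\models\mathrm{ZF}^-+(V=L)+\psi(*,\lambda)$;
4. for all $\alpha<\lambda$ and $k<p$, if $b(\alpha)=k$ then $(\Omega,E)\models *(\alpha)=k$.

For the forward direction, copy onto $\Omega$ some $L_\gamma\prec L_{\lambda^+}$ with $\gamma<\lambda^+$ that contains $b$ and $\lambda$. For the converse, take the transitive collapse.

Code $E$ by coordinates indexed by $\Omega^2$. Conditions 1 and 2 are closed; for condition 1, each potential descending $\omega$-sequence involves only countably many coordinates. For each first-order formula with parameters in $\Omega$, the set of codes satisfying it is tame. This follows by induction on formulas in negation normal form, since quantifiers become unions and intersections of $\lambda$ sets. Hence conditions 1–4 define a tame set, and $\mathcal B$ is its projection. ∎

### 6.3. Proof of Theorem 2.1

For each $p$ we find a $\lambda$-system whose quotient $D_p$ satisfies $\dim D_p/pD_p=\nu_p$ and $D_p=qD_p$ for all primes $q\ne p$. There are three cases of admissibility.

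* **(a)** Take $F^*=(\mathbb Z^\omega)^\lambda$, with the constraints $\sigma(x_i)=0$ for $i<\lambda$. Then $D_p\cong J_p^\lambda$, and $\dim\mathbb F_p^\lambda=2^\lambda$.
* **(b)** The space $\mathbb F_p^\mu$ has dimension $2^\mu$. Remove $\nu_p$ vectors from a basis. What remains is $2^\mu$-tame by Lemma 6.3(2). Apply Proposition 6.2 with $2^\mu$ in place of $\lambda$.
* **(c)** Here $\lambda^{\aleph_0}=\lambda$. Apply Lemma 6.4 and Proposition 6.2.

The direct sum of these systems has quotient $D=\prod_pD_p$, and $D/pD\cong D_p/pD_p$. Proposition 5.1 completes the proof. ∎

## 7. Ladder systems

We use the following theorems.

* **Shelah [Sh2].** If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\{\delta<\mu^+:\operatorname{cf}\delta\ne\operatorname{cf}\mu\}$.
* **Jensen [J].** In $L$, $\diamondsuit(S)$ holds for every stationary subset $S$ of an uncountable regular cardinal. Moreover $\square_\mu$ holds for all uncountable $\mu$, and global square holds.

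Both square principles give clubs $C_\beta\subseteq\beta$ such that, for each limit point $\gamma<\beta$ of $C_\beta$, the set $C_\gamma$ is defined and equals $C_\beta\cap\gamma$. For $\square_\mu$, $C_\beta$ is defined for all limit $\beta<\mu^+$ and has order type $\le\mu$. For global square, it is defined for all singular limit ordinals $\beta$ and has order type $<\beta$.

Write $E_\lambda=\{\delta<\lambda:\operatorname{cf}\delta=\omega_1\}$. The next lemma uses standard methods, due to Jensen in the case of $L$. We give the proof because we need cofinality $\omega_1$ together with (L2).

**Lemma 7.1.** $\mathrm{Lad}(\lambda)$ holds in each of the following cases.

1. $\lambda=\mu^+=2^\mu$, $\mu^{\aleph_0}=\mu$, $\operatorname{cf}\mu\ne\omega_1$, and $E_\lambda$ has a non-reflecting stationary subset.
2. $\lambda=\mu^+=2^\mu$, $\mu$ is uncountable, $\operatorname{cf}\mu\ne\omega_1$, and $\square_\mu$ holds.
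3. $V=L$, and $\lambda\ge\aleph_2$ is regular and not weakly compact.

*Proof.* In each case (L3) follows from the quoted theorems. We arrange (L1) and (L2).

(1) Let $S$ be the given set, intersected with the club of $\delta$ satisfying $\mu\cdot\delta=\delta$ (ordinal product). Since $\mu^{\aleph_0}=\mu$, there is an injection $\rho$ that sends each countable increasing sequence with last term $\gamma<\lambda$ into the interval $[\mu\cdot\gamma,\ \mu\cdot(\gamma+1))$. For $\delta\in S$, choose an increasing cofinal map $c_\delta:\omega_1\to\delta$ and put $\eta_\delta(t)=\rho(c_\delta{\restriction}(t+1))$. These maps are increasing and cofinal, and they satisfy (L2).

(2) By Fodor's lemma there is a stationary $S\subseteq E_\lambda$ on which $\operatorname{otp}C_\delta$ has a constant value $\tau$. If $\operatorname{cf}\beta>\omega$, at most one limit point of $C_\beta$ lies in $S$. This gives (L1), which is automatic at cofinality $\omega$.

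Fix an increasing sequence $(\tau_t)_{t<\omega_1}$ of nonzero limit ordinals, cofinal in $\tau$. Let $\eta_\delta(t)$ be the $\xi\in C_\delta$ with $\operatorname{otp}(C_\delta\cap\xi)=\tau_t$. Since $C_\xi=C_\delta\cap\xi$, the ordinal $\xi$ determines $t$ and $\eta_\delta{\restriction}t$. This is (L2).

(3) For successor $\lambda$, argue as in (2). So let $\lambda$ be inaccessible. It suffices to find a stationary $S_0\subseteq E_\lambda$ that reflects at no regular $\alpha<\lambda$. The argument of (2), applied inside $S_0$ with global square, then gives (L2) and handles the singular $\beta$ in (L1).

Fix a $\lambda$-Aronszajn tree $T=(\lambda,<_T)$. Let $C_0$ be the club of limit ordinals $\delta$ such that $\delta$ is exactly the set of nodes of height $<\delta$. Let $S_0$ consist of those $\delta\in C_0\cap E_\lambda$ with the following property:

> $\delta$ is singular in every $L_\gamma\models\mathrm{ZF}^-$ that contains $T{\restriction}\delta$ and a cofinal branch of $T{\restriction}\delta$.

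*Non-reflection.* Let $\alpha<\lambda$ be regular and uncountable. If $\alpha\notin C_0$, then $S_0\cap\alpha$ is bounded in $\alpha$. If $\alpha\in C_0$, let $b$ be the set of predecessors of a node of height $\alpha$. For club many $\delta<\alpha$ there is $N\prec L_{\alpha^+}$ containing $T{\restriction}\alpha$ and $b$, with $N\cap\alpha=\delta$. The collapse of $N$ is some $L_\gamma\models\mathrm{ZF}^-$. It contains $T{\restriction}\delta$ and $b\cap\delta$, and $\delta$ is regular in it. So no such $\delta$ belongs to $S_0$.

*Stationarity.* Let $C\subseteq C_0$ be a club. For $\xi<\lambda$, let $N(\xi)\prec L_{\lambda^+}$ consist of the elements definable from parameters in $\xi\cup\{T,C\}$. The set $C'=\{\xi<\lambda:N(\xi)\cap\lambda=\xi\}$ is a club. It is contained in $C$, and its members exceed $\omega_1$. Choose $\delta\in C'$ with $\operatorname{otp}(C'\cap\delta)=\omega_1$, and let $L_\beta$ be the collapse of $N(\delta)$.

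By elementarity, $L_\beta$ contains no cofinal branch of $T{\restriction}\delta$. Suppose $L_\gamma\models\mathrm{ZF}^-$ contains one. Then $\gamma>\beta$, so $L_\gamma$ contains the satisfaction relation of $L_\beta$. It can therefore compute the definable hulls in $L_\beta$ of the sets $\xi\cup\{T{\restriction}\delta,C\cap\delta\}$ for $\xi<\delta$. These hulls are the images of the $N(\xi)$ under the collapse, so $C'\cap\delta\in L_\gamma$. This set is cofinal in $\delta$ and has order type $\omega_1<\delta$. Thus $\delta$ is singular in $L_\gamma$, and $\delta\in S_0\cap C$. ∎

## 8. Proofs of Theorems A–D

**Theorem A.** Apply Theorem 2.1 with $\lambda=2^\mu$. Each $\nu_p$ is admissible by (b). ∎

For Theorems B and C, assume $V=L$ and let $\lambda$ be uncountable. The cardinal $\lambda^+$ is $\lambda$-admissible by (a). Every $\nu<\lambda$ is admissible by (b), with $\mu=\nu+\aleph_0$. The cardinal $\lambda$ itself is admissible by (b) if it is a successor. It is admissible by (c) if it is a limit cardinal of uncountable cofinality that is not weakly compact.

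**Theorem B.** If $\lambda\ge\aleph_2$ is regular and not weakly compact, apply Theorem 2.1 and Lemma 7.1(3). The case $\lambda=\aleph_1$ is contained in [MRS]. Conversely, if $\lambda$ is singular or weakly compact, every $\lambda$-free group of size $\lambda$ is free [EM, Ch. IV]. So $\mathrm R(\lambda)$ fails. ∎

**Theorem C.** For necessity, suppose $\operatorname{Ext}(G)\ne0$. Write $G=G_1\oplus G_2$ with $G_2$ free and $\lambda=|G_1|$ least possible. Then $\lambda$ is infinite, and $\operatorname{Ext}(G)\cong\operatorname{Ext}(G_1)$ has size at most $2^\lambda=\lambda^+$. Apply (K1) and (K2) to $G_1$.

For uncountable $\lambda$, sufficiency follows from Theorem 2.1. For $\lambda=\aleph_0$, take
$$G=\mathbb Q\oplus\bigoplus_p\mathbb Z_{(p)}^{(m_p)},\qquad m_p=\min(\nu_p,\aleph_0).$$
Then $G^*=0$, so $\operatorname{Ext}(G)[p]\cong\mathbb F_p^{m_p}$, which has dimension $\nu_p$. By (K1), $\nu_0(G)=\aleph_1$. ∎

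**Theorem D.** Part 1 follows from Theorem 2.1 and Lemma 7.1(1), since every $\nu\le\mu^{++}$ is $\mu^+$-admissible.

For part 2, choose a singular strong limit $\mu$ of cofinality $\omega$ above $\kappa$ and all the $\nu_p$. Since $0^\#$ does not exist, there is no measurable cardinal, and Jensen's covering theorem gives $2^\mu=\mu^+$ and $\square_\mu$. Apply Lemma 7.1(2) and Theorem 2.1 with $\lambda=\mu^+$. ∎

## 9. The obstruction at a measurable cardinal

The next result shows that $\mathrm R(\kappa^+)$ fails for every measurable $\kappa$. If $2^\kappa=\kappa^+$, it also shows that the conclusion of Theorem A fails for $\mu=\kappa$. Related compactness results appear in [SS1] and [Sh1, §5].

**Proposition 9.1.** If $\kappa$ is measurable and $G$ is torsion-free of size $\le\kappa^+$, then $\nu_p(G)\ne\kappa$.

*Proof.* Suppose $\nu_p(G)=\kappa$. Identify $\operatorname{Hom}(G,\mathbb F_p)$ with $\mathbb F_p^X$, where $X$ is a basis of $G/pG$. The liftable homomorphisms form a subspace $W$ of index $\kappa$.

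Fix a $\kappa$-complete nonprincipal ultrafilter $U$ on $\kappa$. Pointwise $U$-limits of members of $G^*$ exist and lie in $G^*$. So $W$ is closed under $U$-limits. Call $E\subseteq X$ *null* if every vector supported in $E$ lies in $W$. The null sets form an ideal closed under $U$-limits. In particular it is closed under increasing unions of length $\kappa$.

*There is no family of $\kappa$ disjoint non-null sets.* Otherwise, take disjointly supported vectors $f_i\notin W$ for $i<\kappa$, and put
$$W'=\Big\{a\in\mathbb F_p^\kappa:\sum_ia_if_i\in W\Big\}.$$
This subspace has index $\le\kappa$ and is closed under $U$-limits. Hence it is closed in the topology whose basic open sets fix a proper initial segment of the coordinates. It contains no unit vector, so it is nowhere dense. But $\mathbb F_p^\kappa$ is not a union of $\kappa$ nowhere dense sets, as one sees by extending an initial segment to avoid each in turn. This is a contradiction.

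Let $I$ be the union of a maximal disjoint family of non-null sets of size $<\kappa$. Then $|I|<\kappa$. Every subset of $X\setminus I$ of size $<\kappa$ is null, and hence so is every subset of size $\kappa$. We show that $X\setminus I$ is null. We may assume it has size $\kappa^+$, and we identify it with $\kappa^+$.

Following Ulam, choose injections $e_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. For $\alpha<\kappa^+$ and $i<\kappa$, put
$$N_{\alpha,i}=\{\beta>\alpha:e_\beta(\alpha)\ge i\}.$$
This set is the increasing union of the sets $N_{\alpha,i}\setminus N_{\alpha,j}$ for $j<\kappa$. So if it is non-null, one of these differences is non-null. If this held for a fixed $\alpha$ and all $i$, we would obtain $\kappa$ disjoint non-null sets. Hence for each $\alpha$ some $N_{\alpha,i}$ is null.

Choose distinct $\alpha_j$ ($j<\kappa$) for which the same $i$ works. Since $e_\beta$ is injective, each $\beta>\sup_j\alpha_j$ belongs to $N_{\alpha_j,i}$ for all but fewer than $\kappa$ indices $j$. So the $U$-limit of these null sets contains a final segment of $\kappa^+$. The remaining initial segment is also null.

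Thus $X\setminus I$ is null, and $W$ has index at most $p^{|I|}<\kappa$. This is a contradiction. ∎
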